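\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ep}{\mathcal{E}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of stability for relativistic Vlasov--Poisson]{A short proof of the stability of isotropic steady states for the relativistic Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this work we give a short proof of Rigault's theorem on the orbital stability of the isotropic, decreasing steady states of the relativistic gravitational Vlasov--Poisson system. We show that every such state is the global minimizer of the Hamiltonian among its rearrangements, and that it is unique up to translations. The idea is to transport each level set of the steady state separately and to apply Jensen's inequality. The remainder terms control the kinetic energy and the distance to the orbit. No linearization, Antonov inequality or compactness argument is used. Neither a subcritical condition nor any smoothness of the profile is required.
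\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The relativistic Vlasov--Poisson system}
We consider, for $(x,v)\in\RR^3\times\RR^3$, the equation
\begin{equation}\label{vp}
\partial_t f+\frac{v}{\sqrt{1+|v|^2}}\cdot\nabla_x f-\nabla_x\phi_f\cdot\nabla_v f=0,\qquad f(0)=f_0\ge0,
\end{equation}
where $\rho_f=\int f\,dv$ and $\phi_f=-\frac1{4\pi|x|}*\rho_f$. Set $k(a)=\sqrt{1+a^2}-1$. The Hamiltonian is $\cH(f)=K(f)-E(\rho_f)$, with
\[
K(f)=\int_{\RR^6}k(|v|)f\,dxdv,\qquad
E(\rho)=\frac1{8\pi}\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dxdy,
\]
so that $E(\rho_f)=\frac12\|\nabla\phi_f\|_{L^2}^2$. For $\frac32\le p<\infty$, the energy space $\Ep$ consists of the $f\ge0$ for which
\[
\|f\|_{\Ep}=\|f\|_{L^1}+\|f\|_{L^p}+\big\|\sqrt{1+|v|^2}\,f\big\|_{L^1}
\]
is finite. We write $|A|$ for the Lebesgue measure of a set $A$, $\mu_f(s)=|\{f>s\}|$ for the distribution function of $f$, and $f^*$ for its nonincreasing rearrangement on $\RR_+$.

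As in \cite{R}, a solution on $[0,T)$ means a renormalized solution \cite{DL} with values in $\Ep$ such that
\begin{equation}\label{cons}
\mu_{f(t)}=\mu_{f_0},\qquad \cH(f(t))\le\cH(f_0)\qquad\text{for all }t\in[0,T).
\end{equation}
Apart from \eqref{cons}, we only use that $t\mapsto f(t)$ is continuous in the sense of distributions, and this only to make the translation shift continuous.

The system is critical. The two parts of $\cH$ scale in the same way at large velocities, and solutions may blow up \cite{GS}. In particular, \eqref{cons} does not bound the kinetic energy of a general solution.

\subsection{Main results and strategy of the proof}
Steady states constructed as minimizers under a subcritical condition were shown to be stable in \cite{HR,LMR1}. Rigault \cite{R} then treated all decreasing isotropic models, by adapting the method of Lemou, M\'ehats and Rapha\"el \cite{LMR2} for the classical system. We prove his theorem in the following form, in which $Q_z(x,v)=Q(x-z,v)$.

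\begin{theorem}[Orbital stability]\label{thm1}
Let $Q$ be a spherical, bounded, compactly supported, nonzero steady state of the form
\[
Q(x,v)=F\big(k(|v|)+\phi_Q(x)\big),
\]
where $F:\RR\to\RR_+$ is nonincreasing, right-continuous, and vanishes on $[e_Q,\infty)$ for some $e_Q<0$. Let $\frac32\le p<\infty$. For every $\eps>0$ there is $\eta>0$ with the following property. If $f_0\in\Ep$ satisfies $\|f_0-Q\|_{\Ep}\le\eta$ and $f$ is a corresponding solution on $[0,T)$, then there is a continuous map $z:[0,T)\to\RR^3$ such that
\[
\|f(t)-Q_{z(t)}\|_{\Ep}\le\eps\qquad\text{for all }t\in[0,T).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{R}, where $p>\frac32$ and $F$ is in addition continuous on $\RR$, and $\mathcal C^1$ and decreasing on $(-\infty,e_Q)$. We deduce it from a statement in which time plays no role.

\begin{theorem}[Global minimality]\label{thm2}
Let $Q$ and $p$ be as in Theorem \ref{thm1}.

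(i) If $f\in\Ep$ and $\mu_f=\mu_Q$, then $\cH(f)\ge\cH(Q)$, with equality only if $f=Q_z$ for some $z\in\RR^3$.

(ii) There are $\eta_0,C>0$ such that, if $0<\eta\le\eta_0$ and $f\in\Ep$ satisfies
\[
\|f^*-Q^*\|_{L^1}+\|f^*-Q^*\|_{L^p}\le\eta,\qquad \cH(f)\le\cH(Q)+\eta,
\]
then $\|f-Q_z\|_{\Ep}\le C\eta^{1/(20p)}$ for some $z\in\RR^3$.
\end{theorem}

The method of \cite{LMR2,R} shows that $Q$ is a \emph{local} minimizer. It requires the second order expansion of a functional of the potential, an Antonov type inequality for its Hessian, a compactness argument (in \cite{R}, through \cite{BG}) and a continuity argument in time. For the classical system, Lemou \cite{Le} made the last compactness step quantitative, still for potentials close to $\phi_Q$. His exponent is better than ours, which we have not optimized. To our knowledge, the global statement (i) is new in this generality.

\bigskip\noindent
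{\bf Strategy of the proof.} Let $g$ satisfy $\mu_g\le\mu_Q$. There are two steps.

\smallskip\noindent
(i) We symmetrize each level set $\{g>s\}$ in $v$ and in $x$, and we view the result as the image of $\{Q>s\}$ under a volume preserving map which sends $|x|$ to $R$ and $v$ to $\lambda v$. By Jensen's inequality, the mean of $\lambda$ over the ball of radius $|x|$ is at least $|x|/R$. Since $Q$ is in equilibrium, it follows that the kinetic energy increases at least as much as $E$ does.

\smallskip\noindent
(ii) The remainder terms show that the symmetrized density is close to $\rho_Q$ and that little was lost in Riesz's inequality. The translation is then found as a maximum point of a fixed convolution of $\rho_g$, and the bathtub principle gives the closeness of $g$ to $Q_z$.

\smallskip
The combination of radial transport, Jensen's inequality and the integrated equilibrium equation was used by Calvez, Carrillo and Hoffmann \cite{CCH} for a single density in Keller--Segel models. Here it is applied to a continuum of level sets. These are moved by different maps and may cross each other, which is handled by \eqref{pairs} below. In step (ii), applying Riesz's inequality to a part of the kernel is a known device, see \cite{BG,YY}, and the use of the bathtub principle follows \cite{LMR2,Le}.

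\smallskip
Step (i) occupies Section \ref{sec2}. Section \ref{sec3} contains step (ii) and the proofs of the two theorems. The classical facts that we use are stated in Appendix \ref{app}. Constants $c,C>0$ depend only on $Q$ and $p$. We denote by $B_r$ the ball of radius $r$ centered at $0$, and we identify radial functions with their profiles.

\section{Coercivity of the Hamiltonian}\label{sec2}

Let $g\in\Ep$ satisfy $\mu_g\le\mu_Q$. Note that $g\le\|Q\|_{L^\infty}$ and $\|g\|_{L^1}\le\|Q\|_{L^1}$. For $s>0$ we set
\[
\sigma_s(x)=|\{v:\ g(x,v)>s\}|,\qquad\text{so that}\qquad \rho_g=\int_0^\infty\sigma_s\,ds .
\]
Let $\sigma_s^\#$ be the symmetric decreasing rearrangement of $\sigma_s$ in $\RR^3$, and define
\[
\bar\rho=\int_0^\infty\sigma_s^\#\,ds,\qquad \bar M(r)=\int_{B_r}\bar\rho,\qquad M_Q(r)=\int_{B_r}\rho_Q .
\]
Let $G\ge0$ be radial, nonincreasing and tending to $0$ at infinity, and let $A\subset\RR^3$ have finite measure. Applying Riesz's inequality \eqref{riesz} to the functions $\sigma_s$ and integrating over the levels, we get
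\begin{equation}\label{rz}
\int\rho_g\,(G*\rho_g)\le\int\bar\rho\,(G*\bar\rho),\qquad
\int_AG*\rho_g\le\int_{A^\#}G*\bar\rho,
\end{equation}
where $A^\#$ is the centered ball with the same volume as $A$. In particular $E(\rho_g)\le E(\bar\rho)$. This section is devoted to the following result.

\begin{proposition}[Coercivity of $\cH$]\label{prop1}
Let $g\in\Ep$ satisfy $\mu_g\le\mu_Q$, and set $\delta=\cH(g)-\cH(Q)$. Then
\begin{equation}\label{c1}
0\le E(\bar\rho)-E(\rho_g)\le\delta,
\end{equation}
\begin{equation}\label{c2}
K(g)-K(Q)\le C(\delta+\sqrt\delta),\qquad
\int_0^\infty(\bar M-M_Q)^2\,\frac{dr}{r^2}\le C(\delta+\sqrt\delta).
\end{equation}
\end{proposition}

\subsection{The level sets of $Q$}
By Newton's theorem \eqref{newton}, $\phi_Q'(r)=M_Q(r)/(4\pi r^2)$. Thus $\phi_Q$ is Lipschitz and nondecreasing, and $\rho_Q$ is nonincreasing. Since $Q\ne0$, it follows that $\phi_Q'(r)>0$ for all $r>0$.

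For $0<s<\|Q\|_{L^\infty}=F(\phi_Q(0))$ we have $\{F>s\}=(-\infty,e_s)$ with $\phi_Q(0)<e_s\le e_Q$. Hence
\[
\{Q>s\}=\{|x|<r_s,\ |v|<P_s(|x|)\},\qquad \phi_Q(r_s)=e_s,\quad k(P_s)=(e_s-\phi_Q)_+ .
\]
We let $q_s=\frac{4\pi}3P_s^3$ be the volume of the section in $v$. We shall work on the bounded set
\[
\Omega=\{(s,x,v):\ 0<s<Q(x,v)\}\subset\RR^7,
\]
with Lebesgue measure and with the two weights
\[
\alpha=|v|\,k'(|v|),\qquad \beta=|x|\,\phi_Q'(|x|)=\frac{M_Q(|x|)}{4\pi|x|}.
\]
Note that $|\Omega\cap\{|x|<r\}|=M_Q(r)$. For a function $u(s,x)$, we denote by $\av u(s,x)$ the mean value of $u(s,\cdot)$ over the ball $B_{|x|}$.

\begin{lemma}[Two properties of $\Omega$]\label{lem1}
For every measurable $A\subset\Omega$,
\begin{equation}\label{pairs}
\frac12|A|^2\le\int_AM_Q(|x|),
\end{equation}
with equality if $A=\Omega\cap\{|x|<r\}$. For every measurable $u(s,x)\ge0$,
\begin{equation}\label{virial}
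\int_\Omega\alpha\,u=\int_\Omega\beta\,\av u .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{pairs} is the measure of the set of pairs $(s,x,v)$, $(s',x',v')$ in $A$ with $|x'|<|x|$. When the first point is fixed, the second ranges over a set of measure at most $M_Q(|x|)$. This measure is exactly $M_Q(|x|)$ if $A=\Omega\cap\{|x|<r\}$.

To prove \eqref{virial}, fix $s$ and $|x|<r_s$. The substitution $a=P_s(r)$, for which $k'(a)\,da=-\phi_Q'(r)\,dr$, gives
\[
\int_{|v|<P_s(|x|)}\alpha\,dv=4\pi\int_0^{P_s(|x|)}a^3k'(a)\,da=3\int_{|x|}^{r_s}q_s(r)\phi_Q'(r)\,dr .
\]
Multiply by $u$ and integrate in $x$. Since $3\int_{B_r}u\,dx=4\pi r^3\av u(s,r)$, Fubini's theorem yields
\[
\int_{\{Q>s\}}\alpha u\,dxdv=\int_0^{r_s}q_s(r)\,r\phi_Q'(r)\,\av u\,4\pi r^2dr=\int_{\{Q>s\}}\beta\av u\,dxdv .
\]
It remains to integrate in $s$.
\end{proof}

\begin{lemma}[Transport of the level sets]\label{lem2}
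There are measurable functions $R\in(0,\infty]$ and $\lambda\in[0,\infty)$ on $\Omega$, depending only on $(s,|x|)$, such that
\begin{equation}\label{tr}
\bar M(r)=|\{R<r\}|\ \text{ for }r>0,\qquad
K(g)\ge\int_\Omega k(\lambda|v|),\qquad
\theta:=\frac{|x|}{R}\le\av\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<s<\|Q\|_{L^\infty}$ and omit it from $\sigma_s$ and $q_s$. Let $m(r)=\int_{B_r}\sigma^\#$ and $n(r)=\int_{B_r}q$. These functions are continuous and nondecreasing, and $m(\infty)=\mu_g(s)\le\mu_Q(s)=n(r_s)$. For $0<|x|<r_s$ define
\[
R(x)=\inf\{r:\ m(r)>n(|x|)\},\qquad \lambda(x)^3=\frac{\sigma^\#(R(x))}{q(x)},
\]
with $\inf\emptyset=\infty$ and $\sigma^\#(\infty)=0$. Both are Borel functions of $(s,|x|)$, and $R$ is nondecreasing in $|x|$. If $R(x)<\infty$, then $m(r)>m(R(x))$ for $r>R(x)$. Since $\sigma^\#$ is nonincreasing, it is then positive on $(0,R(x)]$.

We have $R(x)<r$ if and only if $n(|x|)<m(r)$, so $\int_{\{R<r\}}q\,dx=m(r)$. Integrating in $s$ gives the first claim. The same identity shows that, for every Borel function $u\ge0$,
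\begin{equation}\label{push}
\int_{\{R<\infty\}}u(R(x))\,q(x)\,dx=\int_{\RR^3}u(|y|)\,\sigma^\#(y)\,dy .
\end{equation}

Let $\bar k(a)$ be the mean of $k(|v|)$ over the centered ball of volume $a$, with $\bar k(0)=0$. This ball minimizes $\int k(|v|)\,dv$ among the sets of volume $a$. By equimeasurability and \eqref{push},
\[
\int_{\{g>s\}}k(|v|)\ge\int\sigma\,\bar k(\sigma)\,dx=\int\sigma^\#\,\bar k(\sigma^\#)\,dy
=\int q\,\bar k(\lambda^3q)\,dx=\int_{\{Q>s\}}k(\lambda|v|).
\]
Integrating in $s$ gives the second claim.

The third claim is trivial if $R(x)=\infty$. Otherwise we take $u=\one_{(0,R(x)]}/\sigma^\#$ in \eqref{push}. As $R\le R(x)$ on $B_{|x|}$, we get
\[
\int_{B_{|x|}}\lambda^{-3}=\int_{B_{|x|}}\frac{q}{\sigma^\#(R)}\le|B_{R(x)}| .
\]
By Jensen's inequality, $\av\lambda^{-3}\le\av{\lambda^{-3}}\le\theta^{-3}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
\mbox{}

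\smallskip\noindent
{\em Step 1: the energy inequality.} By \eqref{newton}, \eqref{tr} and \eqref{pairs},
\begin{equation}\label{pot}
E(\bar\rho)=\frac1{8\pi}\int_0^\infty|\{R<r\}|^2\,\frac{dr}{r^2}\le\frac1{4\pi}\int_\Omega\frac{M_Q(|x|)}{R}=\int_\Omega\beta\theta .
\end{equation}
The same computation with $|x|$ in place of $R$ is an equality and gives $E(\rho_Q)=\int_\Omega\beta$. Since $k$ is convex,
\[
D:=k(\lambda|v|)-k(|v|)-(\lambda-1)\alpha\ge0 .
\]
Moreover $\alpha\lambda\le\lambda|v|\le1+k(\lambda|v|)$. Hence, by \eqref{tr} and \eqref{virial}, the functions $\alpha\lambda$, $\beta\av\lambda$ and $\beta\theta$ are integrable on $\Omega$, and
\[
K(g)-K(Q)\ge\int_\Omega D+\int_\Omega\alpha(\lambda-1)=\int_\Omega D+\int_\Omega\beta\big(\av\lambda-1\big).
\]
Subtracting $E(\bar\rho)-E(\rho_Q)\le\int_\Omega\beta(\theta-1)$, we obtain
\begin{equation}\label{key}
\delta\ \ge\ \int_\Omega D\ +\ \int_\Omega\beta\big(\av\lambda-\theta\big)\ +\ \big(E(\bar\rho)-E(\rho_g)\big).
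\end{equation}
The three terms on the right are nonnegative. This proves \eqref{c1}.

\smallskip\noindent
{\em Step 2: use of the remainder terms.} The function $k''$ is continuous and positive, and $|v|$ is bounded on $\Omega$. Thus $D\ge c|v|^2(\lambda-1)^2$ for $\lambda\le2$. Since $D$ is convex in $\lambda$ and vanishes at $\lambda=1$, we also have $D\ge c|v|^2(\lambda-1)$ for $\lambda\ge2$. As $\alpha\le|v|^2$, the Cauchy--Schwarz inequality and \eqref{key} give $\int_\Omega\alpha|\lambda-1|\le C(\delta+\sqrt\delta)$. Now
\[
|\theta-1|\le\big(\av\lambda-\theta\big)+\av{|\lambda-1|},
\]
so that \eqref{key} and \eqref{virial} imply
\[
\Theta:=\int_\Omega\beta\,|\theta-1|\le C(\delta+\sqrt\delta).
\]
By \eqref{pot}, $K(g)-K(Q)=\delta+E(\rho_g)-E(\rho_Q)\le\delta+\Theta$, which is the first bound in \eqref{c2}. For the second, let $A_r\subset\Omega$ be the symmetric difference of $\{R<r\}$ and $\{|x|<r\}$. Then $|\bar M(r)-M_Q(r)|\le|A_r|$, and \eqref{pairs} yields
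\[
\int_0^\infty(\bar M-M_Q)^2\,\frac{dr}{r^2}\le2\int_\Omega M_Q(|x|)\left|\frac1R-\frac1{|x|}\right|=8\pi\Theta .
\]
The proposition is proved. \qed

\section{Nonlinear stability of $Q$}\label{sec3}

\subsection{Control of the distribution function}
We first pass from the symmetrized density back to $g$.

\begin{proposition}[Distance to the orbit]\label{prop2}
Let $g\in\Ep$ satisfy $\mu_g\le\mu_Q$ and $\delta=\cH(g)-\cH(Q)\le1$. Then $\|g-Q_z\|_{\Ep}\le C\delta^{1/(10p)}$ for some $z\in\RR^3$.
\end{proposition}

\begin{proof}
{\em Step 1: choice of the translation.} The function $\psi=(e_Q-\phi_Q)_+$ is radial, nonincreasing, Lipschitz and compactly supported. Set
\[
w=\psi*\rho_g,\qquad \bar w=\psi*\bar\rho .
\]
These functions are nonnegative, integrable, and Lipschitz with constant at most $\|\nabla\psi\|_{L^\infty}\|Q\|_{L^1}$. In particular $w$ attains its maximum $b$ at some point $z$.

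The kernel $\psi*\psi$ is radial, Lipschitz and compactly supported. So, for $C_0$ large, $G=C_0/|x|-\psi*\psi$ is nonincreasing in $|x|$ and tends to $0$ at infinity. The first inequality in \eqref{rz} for this $G$, together with \eqref{c1}, gives
\[
\int\bar w^2-\int w^2\le8\pi C_0\big(E(\bar\rho)-E(\rho_g)\big)\le C\delta .
\]
For $a>0$, the second inequality in \eqref{rz} with $G=\psi$ and $A=\{w>a\}$ gives
\[
\int(w-a)_+\le\int_{A^\#}(\bar w-a)\le\int(\bar w-a)_+ ,
\]
and the left side vanishes for $a\ge b$. Therefore
\[
C\delta\ge2\int_0^\infty\!\!\int\big[(\bar w-a)_+-(w-a)_+\big]\,dx\,da\ge\int(\bar w-b)_+^2\,dx\ge c\,(\bar w(0)-b)_+^5,
\]
where the last step uses the Lipschitz bound on $\bar w$. On the other hand, by \eqref{c2} and the Cauchy--Schwarz inequality,
\[
\int\psi\rho_Q-\bar w(0)=\int_0^\infty|\psi'|\,(M_Q-\bar M)\,dr\le C\delta^{1/4}.
\]
We translate $g$ so that $z=0$. Then $b=\int\psi\rho_g$, and we have shown that
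\begin{equation}\label{overlap}
\int\psi\,(\rho_Q-\rho_g)\le C\delta^{1/5}.
\end{equation}

\smallskip\noindent
{\em Step 2: the bathtub principle.} Let $W(x,v)=\psi(x)-k(|v|)$. By \eqref{overlap} and \eqref{c2}, $\int W(Q-g)\le C\delta^{1/5}$. For $0<s<\|Q\|_{L^\infty}$ we have $\{Q>s\}=\{W>a_s\}$, where $a_s=e_Q-e_s\ge0$. Since $\mu_g\le\mu_Q$,
\[
\int W\big(\one_{Q>s}-\one_{g>s}\big)\ge\int(W-a_s)\big(\one_{Q>s}-\one_{g>s}\big)\ge\int_{\{g\le s<Q\}}(W-a_s).
\]
Integrating in $s$, we find that the set $N=\{(s,x,v)\in\Omega:\ g(x,v)\le s\}$ satisfies
\[
\int_N(W-a_s)\le C\delta^{1/5},\qquad |N|=\int(Q-g)_+ .
\]
The volume of $\{v:\ k(|v|)<y\}$ equals $\frac{4\pi}3(y_+^2+2y_+)^{3/2}$, which is Lipschitz for $y\le\|\psi\|_{L^\infty}$. As $s$ and $x$ are bounded on $\Omega$, it follows that $|\Omega\cap\{W-a_s<\gamma\}|\le C\gamma$ for all $\gamma>0$. Since $W>a_s$ on $\Omega$, we obtain
\[
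|N|\le C\gamma+C\delta^{1/5}/\gamma,
\]
and optimizing in $\gamma$ gives $|N|\le C\delta^{1/10}$.

Finally we write $|g-Q|=(g-Q)+2(Q-g)_+$. We know that $\int g\le\int Q$, that $K(g)-K(Q)\le C\sqrt\delta$, and that $|v|$ is bounded on the support of $Q$. Hence
\[
\int\sqrt{1+|v|^2}\,|g-Q|\le C\sqrt\delta+C|N|\le C\delta^{1/10}.
\]
The bound in $L^p$ follows, because $|g-Q|\le\|Q\|_{L^\infty}$.
\end{proof}

\subsection{Stability from the coercivity}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) is contained in Propositions \ref{prop1} and \ref{prop2}. For (ii), take $\eta_0\le1$ and write $f=f^*\circ\tau$ on $\{f>0\}$, with $\tau$ measure preserving (Appendix \ref{app}). Set $g=\min(f^*,Q^*)\circ\tau$ on $\{f>0\}$ and $g=0$ elsewhere, and let $h=f-g\ge0$. Then
\[
\mu_g\le\mu_Q,\qquad \|h\|_{L^1}+\|h\|_{L^p}\le\eta,\qquad \|f\|_{L^1}+\|f\|_{L^p}\le C .
\]
By Proposition \ref{prop1}, $\delta=\cH(g)-\cH(Q)$ is nonnegative and $K(g)\le C(1+\delta)$. Since $\sqrt E$ is a norm and $0\le g,h\le f$, the interpolation inequality \eqref{interp} gives
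\[
E(\rho_f)-E(\rho_g)\le2\sqrt{E(\rho_f)E(\rho_h)}\le C\sqrt\eta\,\big(1+K(f)\big)\le C\sqrt\eta\,\big(1+\delta+K(h)\big).
\]
Consequently
\[
\delta+K(h)=\cH(f)-\cH(Q)+E(\rho_f)-E(\rho_g)\le C\sqrt\eta\,\big(1+\delta+K(h)\big).
\]
If $\eta_0$ is small, this implies $\delta+K(h)\le C\sqrt\eta\le1$. Thus $\|h\|_{\Ep}\le C\sqrt\eta$, and Proposition \ref{prop2} gives $\|g-Q_z\|_{\Ep}\le C\eta^{1/(20p)}$ for some $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\|f_0-Q\|_{\Ep}\le\eta$ with $\eta$ small. By \eqref{interp}, $E(\rho_{f_0}-\rho_Q)\le C\eta^2$, hence $\cH(f_0)\le\cH(Q)+C\eta$. By \eqref{contr} and \eqref{cons}, every $f(t)$ then satisfies the assumptions of Theorem \ref{thm2} (ii), with $C\eta$ in place of $\eta$. So there are points $y(t)\in\RR^3$ such that
\[
\|f(t)-Q_{y(t)}\|_{\Ep}\le\eps':=C\eta^{1/(20p)}\qquad\text{for all }t\in[0,T).
\]

It remains to make the shift continuous. The map $t\mapsto f(t)$ has constant $L^p$ norm and is weakly continuous, so it is continuous in $L^p$. Choose a locally finite continuous partition of unity $(\chi_j)$ on $[0,T)$ and times $t_j$ such that $\|f(t)-f(t_j)\|_{L^p}\le\eps'$ whenever $\chi_j(t)\ne0$. The function
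\[
z(t)=\sum_j\chi_j(t)\,y(t_j)
\]
is continuous. If $\chi_j(t)\neq0$, then $\|Q_{y(t)}-Q_{y(t_j)}\|_{L^p}\le3\eps'$. Hence
\[
|z(t)-y(t)|\le\omega:=\sup\{|y|:\ \|Q_y-Q\|_{L^p}\le3\eps'\}.
\]
Since $Q$ is nonzero and compactly supported, $\omega\to0$ as $\eta\to0$. Therefore
\[
\|f(t)-Q_{z(t)}\|_{\Ep}\le\eps'+\sup_{|y|\le\omega}\|Q_y-Q\|_{\Ep}\le\eps
\]
for all $t\in[0,T)$, provided $\eta$ is small enough.
\end{proof}

\appendix
\section{Classical facts on rearrangements and potentials}\label{app}

\noindent
{\em Riesz's inequality} \cite[Theorem 3.7]{LL}. If $u_1,u_2,u_3\ge0$ are measurable on $\RR^3$ and $|\{u_i>a\}|<\infty$ for all $a>0$, then
\begin{equation}\label{riesz}
\iint u_1(x)u_2(x-y)u_3(y)\,dxdy\le\iint u_1^\#(x)u_2^\#(x-y)u_3^\#(y)\,dxdy .
\end{equation}

\smallskip\noindent
{\em Contraction} \cite[Theorem 3.5]{LL}. For $1\le q<\infty$ and nonnegative $f_1,f_2\in L^q(\RR^6)$,
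\begin{equation}\label{contr}
\|f_1^*-f_2^*\|_{L^q}\le\|f_1-f_2\|_{L^q}.
\end{equation}

\smallskip\noindent
{\em Ryff's theorem} \cite[Chapter 2, Section 7]{BS}. If $0\le f\in L^1(\RR^6)$, there is a measure preserving map $\tau:\{f>0\}\to\{f^*>0\}$ such that $f=f^*\circ\tau$ almost everywhere on $\{f>0\}$.

\smallskip\noindent
{\em Newton's theorem} \cite[Theorem 9.7]{LL}. If $\rho\ge0$ is radial and integrable, with potential $\phi=-\frac1{4\pi|x|}*\rho$ and $M(r)=\int_{B_r}\rho$, then
\begin{equation}\label{newton}
\phi'(r)=\frac{M(r)}{4\pi r^2},\qquad E(\rho)=\frac1{8\pi}\int_0^\infty M(r)^2\,\frac{dr}{r^2}.
\end{equation}

\smallskip\noindent
{\em Interpolation.} For $h$ of any sign and $p\ge\frac32$,
\begin{equation}\label{interp}
E(\rho_h)\le C\|h\|_{L^{3/2}}\big\||v|h\big\|_{L^1}\le C\big(\|h\|_{L^1}+\|h\|_{L^p}\big)\big\||v|h\big\|_{L^1}.
\end{equation}
Indeed, for every $P>0$ we have $|\rho_h(x)|\le CP\|h(x,\cdot)\|_{L^{3/2}}+P^{-1}\int|v||h|\,dv$. Optimizing in $P$ and using H\"older's inequality in $x$, we get $\|\rho_h\|_{L^{6/5}}^2\le C\|h\|_{L^{3/2}}\||v|h\|_{L^1}$. We conclude with the Hardy--Littlewood--Sobolev inequality $E(\rho)\le C\|\rho\|_{L^{6/5}}^2$ \cite[Theorem 4.3]{LL}.

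\end{document}
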